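\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\calB{\mathcal{B}}
\newcommand\calA{\mathcal{A}}
\newcommand\calS{\mathcal{S}}
\newcommand\calN{\mathcal{N}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\MB{\mathcal{M}^1_{\mathcal B}}
\newcommand\eps{\varepsilon}
\newcommand\LL{\,\llcorner\,}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\mathrm{SO}(3)}
\newcommand\loc{\mathrm{loc}}
\newcommand\prel{\psi_\C^{\mathrm{rel}}}
\newcommand\weakto{\rightharpoonup}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sym{sym}
\DeclareMathOperator\supp{supp}
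\newcommand\HFin{$H_{\mathrm{Finite}}$}
\newcommand\HLin{$H_{\mathrm{Lin}}$}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Line-tension and strain-gradient limits for\\[1mm] non-dilute dislocations in three dimensions}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We identify the line-tension limit of three-dimensional elastic energies with mixed growth, without any diluteness assumption on the dislocations. In finite kinematics, both compactness and $\Gamma$-convergence follow from the elastic energy alone. The same method gives a strain-gradient theory of plasticity as the $\Gamma$-limit in the regime where self-energy and long-range interaction are comparable.
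\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A field with quantized circulation around a curve has an energy that diverges logarithmically, and one expects the leading term to be an integral along the curve. A variational justification has to take all curves into account, including tangles with structure on many scales. We give such a justification for dislocations in three-dimensional crystals.

The energies we consider have the form
\begin{equation}\label{eqintro}
 \int_\Omega W(\beta)\,dx,\qquad \curl\beta=\mu=\eps\,\theta\otimes t\,\calH^1\LL\gamma .
\end{equation}
Here $\Omega\subset\R^3$, the curl is taken rowwise, $\gamma$ is a rectifiable set with tangent $t$, the Burgers vector $\theta$ belongs to a lattice $\calB$, and $\eps$ is the lattice spacing. The density $W$ is quadratic near its minimizers and has growth $p\in(1,2)$ at infinity. Conti, Garroni and Marziani \cite[Theorem~3.6]{CGMz} proved that, divided by $\eps^2\log\frac1\eps$, these energies $\Gamma$-converge to
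\begin{equation}\label{eqintrolim}
 \int_\Omega\frac12\C_Q\eta\cdot\eta\,dx+\int_\gamma\prel(\theta,Qt)\,d\calH^1,
\end{equation}
where $Q$ is a rotation, $\eta$ a compatible strain and $\prel$ the relaxed line tension. Their theorem only admits \emph{dilute} dislocations: $\gamma$ must consist of segments whose lengths, distances and angles are at least $\eps^{o(1)}$. Diluteness is also assumed in \cite{CGO,GMS} and in the discrete model of \cite{CGOdiscrete}. Whether it can be removed is left open in the introduction of \cite{CGMz}.

We show that it can (Theorem~\ref{thmlt}). In finite kinematics we impose no condition on the geometry or on the length of $\gamma$, and we add no core energy. Sequences of bounded energy are compact, and the $\Gamma$-limit is \eqref{eqintrolim}. In the topology used in \cite{CGMz}, $\Gamma$-convergence holds without additional hypotheses on the dislocations in the geometrically linear model as well. For compactness in the linear model we add the core energy $\eps|\mu|(\Omega)$, and we show that compactness fails without it if $p<\frac53$. We also determine the $\Gamma$-limit at the energy scale $\eps^2\log^2\frac1\eps$, which is a three-dimensional strain-gradient model (Theorem~\ref{thmsg}).

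The proof separates scales in frequency. In Section~\ref{seclin} we construct a square function, bounded by the elastic energy, which on each scale recovers the line tension of a straight dislocation. The model and the results are presented in Section~\ref{secmain}. Section~\ref{secgmt} contains the main step: a dislocation network whose length is at most a power of $\log\frac1\eps$ resembles, on most scales, a family of long and well separated segments. In Section~\ref{seclb} we reduce to such networks and prove compactness and the lower bound. Recovery sequences are discussed in Section~\ref{secub}, and Section~\ref{secproofs} concludes the proofs.

In two dimensions, strain-gradient plasticity was derived for well separated dislocations in \cite{GLP,MSZ}. Separation was removed, in the presence of a core energy, in \cite{DGP,Gin1,Gin2}, by means of the ball construction of Jerrard and Sandier \cite{Jer,San}. For Ginzburg--Landau energies one passes to higher dimension by slicing \cite{ABO}. As explained in \cite{CGMz}, that argument does not carry over directly to elasticity. Non-dilute dislocations confined to one slip plane were treated by Conti, Garroni and M\"uller \cite{CGMu1,CGMu2}. In three dimensions, Fortuna and Garroni \cite{FG} obtained the plastic energy by homogenizing line-tension functionals, and Steinke \cite{Ste} homogenized the interaction energy of separated loops.

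From \cite{CGMu1} we take the idea that a bounded quantity which is monotone in the scale is almost constant on most scales, where the configuration must then be simple. It also underlies quantitative stratification \cite{CN}. Our quantity is a modification of the flat norm with a scale \cite{MV}, and we combine it with the monotonicity formula for one-dimensional varifolds \cite{AA}.

\section{Line dislocations in linear elasticity}\label{seclin}

Let $\C$ be a symmetric linear map on $\R^{3\times3}$ which vanishes on skew matrices and is positive definite on symmetric ones. For $Q\in\SO$ let $\C_QA\cdot A:=\C(QAQ^T)\cdot(QAQ^T)$. We fix a lattice $\calB=\mathsf B\Z^3$, with $\mathsf B$ invertible. The set $\MB(\Omega)$ consists of the finite, divergence-free measures $\theta\otimes t\,\calH^1\LL\gamma$ on $\Omega$, with $\gamma$ rectifiable, $t$ its unit tangent and $\theta\in\calB$. We write $(A)_r$ for the $r$-neighbourhood of a set $A$.

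\subsection{Strain fields and line tension}

For $b\in\R^3$ and $t\in S^2$ let $\mu_{b,t}:=b\otimes t\,\calH^1\LL\R t$. By \cite[Section~2]{CGMz}, the system $\curl\beta=\mu_{b,t}$, $\Div\C\beta=0$ has a solution $\beta_{b,t}$ which is invariant in direction $t$, positively $(-1)$-homogeneous and smooth away from $\R t$. The line tension
\[
 \psi_\C(b,t):=\int_{S^2\cap t^\perp}\frac12\C\beta_{b,t}\cdot\beta_{b,t}\,d\calH^1
\]
is a quadratic form in $b$, comparable to $|b|^2$ uniformly in $t$. By \cite[Lemma~3.1]{CGMz},
\begin{equation}\label{eqrot}
 \psi_{\C_Q}(Q^Tb,t)=\psi_\C(b,Qt).
\end{equation}

\begin{theorem}[{\cite[Theorem~4.1]{CGO}, \cite[Theorem~2.2, Proposition~6.1]{CGMz}}]\label{thmfield}
There is a $(-2)$-homogeneous kernel $\mathsf N$, smooth away from $0$, such that $\beta^\mu:=\mathsf N*\mu$ solves $\curl\beta^\mu=\mu$, $\Div\C\beta^\mu=0$ for every finite divergence-free measure $\mu$ on $\R^3$. If $\mu=\theta\otimes t\,\calH^1\LL\gamma\in\MB(\R^3)$ is polyhedral, then $|\beta^\mu|\le C_\mu/\dist(\cdot,\gamma)$ and, as $r\to0$,
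\[
 \frac1{\log\frac1r}\,\frac12\C\beta^\mu\cdot\beta^\mu\,\calL^3\LL(\R^3\setminus(\gamma)_r)\overset*\weakto\psi_\C(\theta,t)\,\calH^1\LL\gamma .
\]
\end{theorem}

For $b\in\calB$, $\prel(b,t)$ is the infimum of $\int_\gamma\psi_\C(\theta,\tau)\,d\calH^1$ over all $\theta\otimes\tau\,\calH^1\LL\gamma\in\MB(B_{1/2})$ which agree with $\mu_{b,t}$ near $\partial B_{1/2}$. For $\nu=\theta\otimes t\,\calH^1\LL\gamma$ we set
\[
 \Psi_Q(\nu,U):=\int_{\gamma\cap U}\prel(\theta,Qt)\,d\calH^1 .
\]

\begin{theorem}[{\cite[Theorem~3.1, Lemma~3.2]{CGMa}}]\label{thmrel}
One has $\prel\le\psi_\C$, $\frac1C|b|\le\prel(b,t)\le C|b|$ and $|\prel(b,t)-\prel(b',t)|\le C|b-b'|$. For any ball $U$, the functional $\Psi_Q(\cdot,U)$ is weakly-$*$ lower semicontinuous on $\MB(U)$.
\end{theorem}

The energy of a diffuse dislocation density $A\in\R^{3\times3}$ is
\begin{equation}\label{eqg}
 g(A):=\inf\Big\{\sum_i\lambda_i\psi_\C(b_i,t_i):\ A=\sum_i\lambda_ib_i\otimes t_i,\ \lambda_i\ge0,\ b_i\in\calB,\ t_i\in S^2\Big\},
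\end{equation}
with finite sums. The function $g$ is convex, positively one-homogeneous and comparable to $|A|$. Every competitor for $\prel(b,t)$ has total integral $b\otimes t$, so Jensen's inequality gives
\begin{equation}\label{eqgpsi}
 g(b\otimes t)\le\prel(b,t).
\end{equation}

\subsection{A square function for the line tension}

Let $\mathbb D:=(\C/2)^{1/2}$. For $k\ne0$ let $\Pi(k)$ be the composition of $\mathbb D$ with the orthogonal projection onto the orthogonal complement of $\{\mathbb D(a\otimes k):a\in\R^3\}$. Then $\Pi$ is smooth, even and $0$-homogeneous. The kernel of $\Pi(k)$ is spanned by the skew matrices and the matrices $a\otimes k$. We use $\hat f(k)=\int e^{-ik\cdot x}f\,dx$ and write $[k]v:=k\times v$, so that the symbol of $\curl$ is $A\mapsto iA[k]^T$. We first recall, with proof, a Fourier representation of the line tension.

\begin{lemma}\label{lemfourier}
$\displaystyle\psi_\C(b,t)=\frac1{4\pi^2}\int_{S^2\cap t^\perp}|\Pi(k)(b\otimes(t\times k))|^2\,d\calH^1(k)$.
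\end{lemma}
\begin{proof}
We work in the plane $t^\perp$. Let $\varphi_s$ be radial mollifiers on scale $s$, and $\zeta_s:=\beta_{b,t}*(\varphi_s-\varphi_1)$. By homogeneity, $|\zeta_s|\le C/s$ for $|x|\le2s$, $|\zeta_s-\beta_{b,t}|\le C+Cs|x|^{-2}$ for $2s\le|x|\le2$, and $|\zeta_s|\le C|x|^{-2}$ for $|x|\ge2$. Hence $\int|\mathbb D\zeta_s|^2=\psi_\C(b,t)\log\frac1s+O(1)$. The equation for the curl gives
\[
 \hat\zeta_s(k)=-i\big(\hat\varphi_1(sk)-\hat\varphi_1(k)\big)|k|^{-2}\,b\otimes(t\times k)+a(k)\otimes k
\]
for some $a(k)$, and $\Div\C\zeta_s=0$ gives $|\mathbb D\hat\zeta_s|=|\Pi\hat\zeta_s|$. Since $\int_0^\infty|\hat\varphi_1(srk)-\hat\varphi_1(rk)|^2\frac{dr}r=\log\frac1s+O(1)$ for $|k|=1$, the assertion follows from Plancherel's theorem as $s\to0$.
\end{proof}

\begin{proposition}\label{propsq}
For every $\sigma\in(0,1)$ there are $H,K\in C_c^\infty(B_1)$, with values in the linear maps of $\R^{3\times3}$, such that $H_\rho:=\rho^{-3}H(\cdot/\rho)$ and $K_\rho:=\rho^{-2}K(\cdot/\rho)$ satisfy:
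\begin{enumerate}
\item $H_\rho*\xi=H_\rho*\sym\xi=K_\rho*\curl\xi$ for every distribution $\xi$;
\item $\displaystyle\int_0^\infty\|H_\rho*\xi\|_{L^2}^2\frac{d\rho}\rho\le(1+\sigma)\int_{\R^3}\frac12\C\xi\cdot\xi\,dx$ for every $\xi\in L^2$;
\item $\displaystyle\int_{t^\perp}|K_\rho*\mu_{b,t}|^2\,d\calH^2\ge(1-\sigma)\psi_\C(b,t)$ for all $\rho>0$, $b\in\R^3$, $t\in S^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The operator $\operatorname{inc}\xi:=\sym\curl((\curl\xi)^T)$ has symbol $I(k)A=-[k](\sym A)[k]^T$, which has the same kernel as $\Pi(k)$. Therefore $|I(k)A|\le C|k|^2|\Pi(k)A|$, and $\Pi(k)=J(k)I(k)$ with $J$ real, even and smooth for $k\neq0$. Fix $\chi\in C_c^\infty((0,\infty))$ with $\int\chi^2\frac{dr}r=1$. Then $\chi(|k|)J(k)$ is the Fourier transform of a real Schwartz function. By density, for any $\tau>0$ there is $\Xi\in C_c^\infty$ with $|\hat\Xi(k)-\chi(|k|)J(k)|\le\tau(1+|k|)^{-4}$. Define $H$ and $K$ by
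\[
 H*\xi:=\Xi*\operatorname{inc}\xi,\qquad K*\mu:=\Xi*\sym\curl(\mu^T).
\]
Then (i) holds, and $|\hat H(k)A-\chi(|k|)\Pi(k)A|\le C\tau|k|^2(1+|k|)^{-4}|\Pi(k)A|$. For small $\tau$ we obtain
\begin{equation}\label{eqcalderon}
 (1-\sigma)|\Pi(k)A|^2\le\int_0^\infty|\hat H(\rho k)A|^2\frac{d\rho}\rho\le(1+\sigma)|\Pi(k)A|^2 .
\end{equation}
As $|\Pi A|\le|\mathbb DA|$, this proves (ii). The integral in (iii) does not depend on $\rho$. The Fourier transform of $K*\mu_{b,t}$ in $t^\perp$ is $\hat K(k)(b\otimes t)=-i|k|^{-2}\hat H(k)(b\otimes(t\times k))$. Thus (iii) follows from Plancherel's theorem in polar coordinates, \eqref{eqcalderon} and Lemma~\ref{lemfourier}. Finally, replacing $H,K$ by $H_{\rho_0},K_{\rho_0}$ for small $\rho_0$ puts the supports in $B_1$.
\end{proof}

\section{Model and main results}\label{secmain}

\subsection{Main assumptions}

We use the setting of \cite{CGMz}. Let $p\in(1,2]$ and $\Phi_p(s):=\min\{s^2,s^p\}$. The Borel function $W:\R^{3\times3}\to[0,\infty)$ satisfies one of the following.

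\paragraph{Assumption \HFin:} $W(AQ)=W(A)$ for $Q\in\SO$; $W(A)$ is comparable to $\Phi_p(\dist(A,\SO))$; $W$ is twice differentiable near $\Id$. We set $\C:=D^2W(\Id)$.

\paragraph{Assumption \HLin:} $W(A)=W(\sym A)$; $W(A)$ is comparable to $\Phi_p(|\sym A|)$; $W$ is twice differentiable near $0$. We set $\C:=D^2W(0)$.

\medskip
Throughout the paper
\[
 \ell:=\log\frac1\eps,\qquad N\in\{1,\ell\},\qquad q\in\Big(1,\frac32\Big)\text{ with }q\le p .
\]
The exponent $q$ is arbitrary but fixed, and $N$ is the expected order of the length of the dislocations. On
\[
 \calA_\eps:=\{(\mu,\beta)\in\mathcal M^1_{\eps\calB}(\Omega)\times L^1(\Omega;\R^{3\times3}):\curl\beta=\mu\}
\]
we define
\[
 F_\eps[\mu,\beta]:=\frac1{\eps^2N\ell}\int_\Omega W(\beta)\,dx,\qquad
 F^{\rm c}_\eps[\mu,\beta]:=F_\eps[\mu,\beta]+\frac{\eps|\mu|(\Omega)}{\eps^2N\ell},
\]
and we set both equal to $\infty$ elsewhere. The functional $F_\eps^{\rm moll}$ is defined like $F^{\rm c}_\eps$, with the constraint replaced by $\curl\beta=\varphi_\eps*\tilde\mu$. Here $\varphi_\eps$ is a mollifier supported in $B_\eps$ and $\tilde\mu\in\mathcal M^1_{\eps\calB}(\R^3)$ is some extension of $\mu$.

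\begin{definition}\label{defconv}
In finite kinematics, $(\mu_\eps,\beta_\eps)$ converges to $(\mu,\eta,Q)$ if $\mu_\eps/(\eps N)\to\mu$ in distributions and there are $Q_\eps\to Q$ in $\SO$ such that $\xi_\eps:=Q_\eps^T\beta_\eps-\Id$ satisfies
\[
 \frac{\xi_\eps}{\eps\sqrt{N\ell}}\weakto\eta\quad\text{in }L^q_\loc(\Omega;\R^{3\times3}).
\]
In linear kinematics we require the same with $Q_\eps=Q=\Id$ and $\xi_\eps:=\beta_\eps-A_\eps$, for some skew matrices $A_\eps$.
\end{definition}

The convergence in \cite[Definition~3.5]{CGMz}, where $N=1$, is stronger. There $\mu_\eps/\eps$ converges locally weakly-$*$ as measures, the exponent is $\min\{p,\frac32\}$, and $A_\eps=0$. We call a family of functionals \emph{equicoercive} if every sequence with $\eps\to0$ and bounded energy has a subsequence converging in the sense of Definition~\ref{defconv}.

\subsection{$\Gamma$-convergence to a line-tension model}

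Let
\[
 F^{\rm lt}[\mu,\eta,Q]:=\int_\Omega\frac12\C_Q\eta\cdot\eta\,dx+\Psi_Q(\mu,\Omega)
\]
if $\mu\in\MB(\Omega)$, $\eta\in L^2(\Omega;\R^{3\times3})$ and $\curl\eta=0$, and $F^{\rm lt}:=\infty$ otherwise.

\begin{theorem}\label{thmlt}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary, $N=1$ and $p\in(1,2)$.
\begin{enumerate}
\item Under \HFin, the functionals $F_\eps$ are equicoercive and $\Gamma$-converge to $F^{\rm lt}$.
\item Under \HLin, the functionals $F_\eps^{\rm c}$ are equicoercive and $\Gamma$-converge to $F^{\rm lt}$.
\item Under either assumption, $F_\eps$ $\Gamma$-converges to $F^{\rm lt}$ with respect to the convergence of \cite[Definition~3.5]{CGMz}.
\item Under either assumption, and also for $p=2$, the functionals $F_\eps^{\rm moll}$ are equicoercive and $\Gamma$-converge to $F^{\rm lt}$.
\end{enumerate}
\end{theorem}

Assertion (iii) is the $\Gamma$-convergence statement of \cite[Theorem~3.6]{CGMz} with diluteness removed. Connectedness of $\partial\Omega$ enters only in the upper bound. Some condition of this kind is needed there, since a line joining two components of $\partial\Omega$ is not a limit of curls.

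\subsection{Extension to the strain-gradient regime}

Let
\[
 F^{\rm sg}[\mu,\eta,Q]:=\int_\Omega\frac12\C_Q\eta\cdot\eta\,dx+\int_\Omega g\Big(\frac{d\mu}{d|\mu|}Q^T\Big)\,d|\mu|
\]
if $\sym\eta\in L^2(\Omega;\R^{3\times3})$ and $\mu=Q\curl\eta$ is a finite measure, and $F^{\rm sg}:=\infty$ otherwise.

\begin{theorem}\label{thmsg}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $N=\ell$ and $p\in(1,2)$. The functionals $F_\eps$ under \HFin, and the functionals $F^{\rm c}_\eps$ under \HLin, are equicoercive and $\Gamma$-converge to $F^{\rm sg}$.
\end{theorem}

The next result shows that, without diluteness, compactness fails in the topology of \cite{CGMz}, that the bound $q<\frac32$ is optimal, and that the core energy in Theorem~\ref{thmlt}(ii) cannot be dropped in general.

\begin{proposition}\label{propex}
Let $N=1$, $p\in(1,2)$, and let $B\subset\subset\Omega$ be a ball.
\begin{enumerate}
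\item Under \HFin\ there are pairs with $F_\eps[\mu_\eps,\beta_\eps]\le C$, $|\mu_\eps|(B)\ge c\eps\ell$ and $\|\beta_\eps-Q\|_{L^{3/2}(B)}\ge c\eps\ell$ for all $Q\in\SO$.
\item Under \HLin\ with $p<\frac53$ there are pairs with $F_\eps[\mu_\eps,\beta_\eps]\to0$ such that no subsequence of $\mu_\eps/\eps$ converges in distributions.
\end{enumerate}
\end{proposition}

We do not decide whether $F_\eps$ is equicoercive under \HLin\ for $\frac53\le p<2$, and we do not treat the core cut-off regularization.

\section{Straight segments on most scales}\label{secgmt}

For $\nu\in\MB(V)$, the rows of $\mathsf B^{-1}\nu$ are three integer rectifiable $1$-currents without boundary in $V$. We denote the sum of their mass measures by $\|\nu\|$; it is comparable to $|\nu|$. Similarly, $\calS(V)$ is the set of matrix-valued measures $S$ such that the rows of $\mathsf B^{-1}S$ are integral $2$-currents with compact support in $V$. Then $\|S\|$ is defined in the same way, and $\curl S\in\MB(V)$ is the boundary of $S$. For a ball $V$ and $\nu\in\MB(V)$ we use two standard constructions \cite[4.1.9, 4.1.11, 4.2.1]{Fed}.
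\begin{itemize}
\item \emph{Homotopy.} If $f:V\to V$ is $4$-Lipschitz and equals the identity near $\partial V$, then $f_\sharp\nu=\nu-\curl S$ with $S\in\calS(V)$ and $\|S\|(V)\le C\int|f(x)-x|\,d\|\nu\|$.
\item \emph{Cones.} For almost every $s$ with $B_s(x)\subset\subset V$, the boundary of $\nu\LL B_s(x)$ has a finite integer mass $\mathfrak n(x,s)$, and $\int_{s_1}^{s_2}\mathfrak n(x,s)\,ds\le\|\nu\|(B_{s_2}(x)\setminus B_{s_1}(x))$. The cone $S\in\calS(V)$ over $\nu\LL B_s(x)$ is supported in $\overline B_s(x)$ and has mass at most $s\|\nu\|(B_s(x))$. The mass of $\nu-\curl S$ in $\overline B_s(x)$ is at most $s\,\mathfrak n(x,s)$.
\end{itemize}

\begin{proposition}\label{propseg}
Let $U\subset\subset V$ be concentric balls and $\sigma\in(0,\frac12)$. For small $\eps$, let $T\in\MB(V)$ and let $\varkappa$ be a positive measure, with $\|T\|(V)\le\ell^3$ and $\varkappa(\R^3)\le\ell^3$. Then there is a set $G\subset(\eps^{1-\sigma},\eps^\sigma)$ with $\int_G\frac{d\rho}\rho\ge(1-2\sigma-o(1))\ell$ and the following property. For every $\rho\in G$ there are $S\in\calS(V)$ and a finite sum
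\[
 \Sigma=\sum_ib_i\otimes t_i\,\calH^1\LL I_i ,\qquad b_i\in\calB\setminus\{0\},
\]
over segments $I_i$ with direction $t_i$, such that $\nu:=T-\curl S$, $m:=1+\|\Sigma\|(V)$ and $O:=\bigcup_i(I_i)_{2\rho}$ satisfy:
\begin{enumerate}
\item $O\subset V$, $\rho\le o(1)\calH^1(I_i)$, and $\dist(I_i,I_{i'})\ge4\rho$ for $i\ne i'$;
\item $\|\nu-\Sigma\|(U\cup O)+\rho^{-1}\|S\|(O)\le o(1)m$;
\item $\|S\|(V)\le\exp(-\ell^{1/4})$;
\item $\varkappa(B_s(x))\le s\exp(\ell^{1/2})$ for all $x\in\bigcup_iI_i$ and $s\ge\rho$.
\end{enumerate}
The terms $o(1)$ tend to zero with $\eps$ and depend only on $\eps$, $U$, $V$, $\sigma$ and $\calB$.
\end{proposition}

\begin{proof}
\textit{Step 1: A monotone quantity.}
Set $n:=\lceil\ell^{1/4}\rceil$, $\delta:=\ell^{-1/8}$, $\kappa:=\delta^{1/32}$ and, for $0\le j\le n$,
\[
 r_j:=\eps^{1-\sigma-(1-2\sigma)j/n},\qquad\Lambda_j:=4^{2n-j}.
\]
Let $V\supset\supset U_0\supset\dots\supset U_n=U$ be concentric balls with equally spaced radii and $U_0$ independent of $\eps$. For $S\in\calS(V)$ define
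\[
 \calN_j(S):=\inf\Big\{\frac{\omega_0(\R^3)}{r_j}+\Lambda_j\sum_{i\ge1}\varrho_i\Big\}.
\]
The infimum is over finite families of positive measures with $\|S\|\le\sum_{i\ge0}\omega_i$ such that, for $i\ge1$, $\omega_i$ is carried by a closed ball of radius $\varrho_i$ and $\omega_i(\R^3)\le\Lambda_j\varrho_i^2$. The second term will allow us to remove very dense clusters of dislocations cheaply.

The functional $\calN_j$ is subadditive. Doubling the radii shows that $\calN_{j+1}\le\frac12\calN_j$. Moreover
\begin{equation}\label{eqN}
 r_j\calN_j(S)\le\|S\|(V)\le r_j\calN_j(S)+\calN_j(S)^2/\Lambda_j ,
\end{equation}
and $\calN_j(S)\le\Lambda_j\varrho+(\Lambda_j\|S\|(V))^{1/2}$ if $S$ is supported in a ball of radius $\varrho$. The numbers
\[
 M_j:=1+\inf_{S\in\calS(V)}\big\{\|T-\curl S\|(U_j)+\calN_j(S)\big\}
\]
are nonincreasing in $j$ and lie in $[1,2\ell^3]$. Hence $M_{j+1}\ge(1-\delta)M_j$ for all but $O(\delta^{-1}\log\ell)=o(n)$ indices. We fix one such $j$ and write $r:=r_j$, $R:=r_{j+1}$, $\Lambda:=\Lambda_j$, $M:=M_j$.

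Choose $S_1$ which attains the infimum in $M_j$ up to $\delta M$, and set
\[
 \nu_1:=T-\curl S_1,\qquad\lambda:=\|\nu_1\|\LL U_j .
\]
Then $\lambda(U_j)\le2M$. Using $S_1+S'$ as a competitor for $M_{j+1}$ gives
\begin{equation}\label{eqAM}
 \lambda(U_j)+\tfrac12\calN_j(S_1)\le\|\nu_1-\curl S'\|(U_{j+1})+\calN_{j+1}(S')+2\delta M
\end{equation}
for all $S'\in\calS(V)$. The choice $S'=0$ yields
\begin{equation}\label{eqAM0}
 \lambda(U_j\setminus U_{j+1})\le2\delta M,\qquad\calN_j(S_1)\le4\delta M,\qquad 1+\lambda(U_j)\ge(1-4\delta)M .
\end{equation}

\textit{Step 2: Small families of balls carry little mass.}
We claim that, for finitely many balls $B_i$ with radii $\varrho_i$ and for $\tau\le\frac12$,
\begin{equation}\label{eqballs}
 \Lambda\sum_i\varrho_i\le\tau M\quad\Longrightarrow\quad\lambda\Big(\bigcup_iB_i\Big)\le CM\Big(\delta+\frac1{\log(1/\tau)}\Big).
\end{equation}
By \eqref{eqAM0} we may assume that all balls meet $U_{j+1}$. We use the ball construction of \cite{Jer,San}. Starting from the closures of the $B_i$, we dilate all balls at the rate $e^u$, for $0\le u\le u_0:=\frac12\log\frac1\tau$. Whenever two balls meet, we replace them by one which contains both and whose radius is the sum of the radii. The sum of all radii stays below $\sqrt\tau M/\Lambda\le2\ell^34^{-n}=o(1/n)$, so all balls remain compactly contained in $U_j$.

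The annuli swept out are disjoint. Hence at some time $u$ the disjoint balls $B=B_{\varrho_B}(x_B)$ obey $\sum_B\varrho_B\,\mathfrak n(x_B,\varrho_B)\le2M/u_0$, where $\mathfrak n$ refers to $\nu_1$. The sum $S'$ of the corresponding cones satisfies
\[
 \calN_{j+1}(S')\le\sum_B\Big(\Lambda\varrho_B+\big(\Lambda\varrho_B\lambda(B)\big)^{1/2}\Big)\le C\tau^{1/4}M .
\]
Now \eqref{eqAM} gives $\sum_B\lambda(B)\le2M/u_0+C\tau^{1/4}M+2\delta M$, which proves \eqref{eqballs}.

\medskip
\textit{Step 3: Density bounds.}
Let $X$ be the set of $x\in U_{j+1}$ with $\lambda(B_r(x))\ge r/2$ and $\lambda(B_{2R}(x))\le\Lambda^2R$. We show that
\begin{equation}\label{eqX}
 \lambda(U_j\setminus X)\le C\delta M .
\end{equation}
The points violating the second condition are covered by at most $2M/(\Lambda^2R)$ balls of radius $4R$. By \eqref{eqballs} with $\tau=8/\Lambda$, they carry mass at most $CM(\delta+1/n)\le C\delta M$.

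If $x\in U_{j+1}$ violates the first condition, then $\mathfrak n(x,s)=0$ for some admissible $s\in(r/2,r)$, because $\mathfrak n$ is an integer. Besicovitch's theorem provides a finite disjoint family of such balls whose union $Y$ carries a fixed fraction of the mass of all these points. Inserting the sum of the cones in \eqref{eqAM} gives $\lambda(Y)\le\frac rR\lambda(Y)+2\delta M$. Thus $\lambda(Y)\le4\delta M$, and \eqref{eqX} follows.

\medskip
\textit{Step 4: Flatness on most scales.}
Let $t(y)$ be the tangent to $\nu_1$ at $y$, and $L_y:=y+\R t(y)$. For $v\in C_c^\infty(U_j;\R^3)$ with $|Dv|\le1$, we use in \eqref{eqAM} the homotopy to $x\mapsto x+hv(x)$, with $h=\pm\sqrt\delta$. Since $|t+hDv\,t|\le1+h\,t\cdot Dv\,t+h^2/2$, we obtain
\begin{equation}\label{eqfirstvar}
 \Big|\int t\cdot Dv\,t\,d\lambda\Big|\le CM\Big(\sqrt\delta+\frac{\|v\|_\infty}R\Big).
\end{equation}
Fix a smooth nonincreasing $w:[0,\infty)\to[0,\infty)$ with $w\ge1$ and $w'=-1$ on $[0,1]$, and $w=0$ on $[4,\infty)$. For $x\in X$ and $s\in[r,R]$ set
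\[
 \Theta(x,s):=\frac1s\int w\Big(\frac{|y-x|^2}{s^2}\Big)d\lambda(y),\qquad v_{x,s}(y):=\frac{y-x}s\,w\Big(\frac{|y-x|^2}{s^2}\Big).
\]
Then $\lambda(B_s(x))\le s\Theta(x,s)\le C\lambda(B_{2s}(x))$, and differentiation gives
\begin{equation}\label{eqmono}
 s\partial_s\Theta(x,s)+\int t\cdot Dv_{x,s}\,t\,d\lambda=-\frac2{s^3}\int w'\Big(\frac{|y-x|^2}{s^2}\Big)\dist^2(x,L_y)\,d\lambda(y).
\end{equation}
We divide by $\Theta$ and integrate over $x\in X$. With $v_s:=\int_Xv_{x,s}\,\Theta(x,s)^{-1}\,d\lambda(x)$ and
\[
 \calD(s):=\int_X\frac1{s^2\lambda(B_{2s}(x))}\int_{B_s(x)}\dist^2(x,L_y)\,d\lambda(y)\,d\lambda(x),
\]
this leads to
\[
 c\,\calD(s)\le\int_Xs\partial_s\log\Theta\,d\lambda+\int t\cdot Dv_s\,t\,d\lambda .
\]
Covering $B_{2s}(y)$ by a bounded number of sets of diameter less than $s$, we see that $\int_{X\cap B_{2s}(y)}\lambda(B_s(x))^{-1}d\lambda(x)\le C$. Therefore $|v_s|\le Cs$ and $|Dv_s|\le C$. Also, $v_s$ has compact support in $U_j$. We apply \eqref{eqfirstvar}, integrate in $s$, and use that $\Theta(x,r)\ge\frac12$ and $\Theta(x,R)\le C\Lambda^2$ on $X$:
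\[
 \int_r^R\calD(s)\frac{ds}s\le CM\Big(\log\Lambda+\sqrt\delta\log\frac Rr\Big)\le CM\sqrt\delta\log\frac Rr .
\]
The last step holds because $\log\Lambda\le C\ell^{1/4}$ and $\log\frac Rr\ge c\ell^{3/4}$. Consequently
\begin{equation}\label{eqgood}
 \calD(s)\le\delta^{1/4}M=\kappa^8M
\end{equation}
for all $s\in(r,R)$ outside a set of $\frac{ds}s$-measure at most $C\delta^{1/4}\log\frac Rr$.

Let $G$ be the set of all $\rho=\kappa^2s/2$ in $(\eps^{1-\sigma},\eps^\sigma)$, where $j$ is as in Step~1 and $s$ obeys \eqref{eqgood}. Since $\log\frac1\kappa=o(\ell)$, the set $G$ has the asserted measure. We fix $\rho\in G$ and the corresponding $j$ and $s$, and set $a:=s/2$, so that $\rho=\kappa^2a$.

\medskip
\textit{Step 5: Choice of the segments.}
By averaging over translations, choose a grid of cubes of side $a$ such that the closed $6\kappa a$-neighbourhood of the faces has $\lambda$-measure at most $C\kappa M$. For a cube $\Delta$ with $\lambda(\Delta)>0$, let $\calD_\Delta$ be the contribution of $x\in X\cap\Delta$ to $\calD(s)$, and let $\hat\Delta:=(\Delta)_{2s}$. As $\operatorname{diam}\Delta<s$, there is $y\in\Delta$ such that $L_\Delta:=L_y$ obeys
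\[
 \int_{X\cap\Delta}\dist^2(x,L_\Delta)\,d\lambda\le s^2\frac{\lambda(\hat\Delta)}{\lambda(\Delta)}\calD_\Delta .
\]
Hence $\int_{X\cap\Delta}\dist(x,L_\Delta)\,d\lambda\le s(\lambda(\hat\Delta)\calD_\Delta)^{1/2}$. The sets $\hat\Delta$ have bounded overlap. From the Cauchy--Schwarz inequality, \eqref{eqgood} and \eqref{eqX} we get
\begin{equation}\label{eqflat}
 \sum_\Delta\int_\Delta\dist(x,L_\Delta)\,d\lambda\le C\kappa^4aM .
\end{equation}

Fix a family $(\omega_i,\varrho_i)$ in the definition of $\calN_j(S_1)$ with cost at most $5\delta M$. We discard three kinds of cubes.
\begin{itemize}
\item Those which do not meet $U_{j+1}$. They carry mass at most $2\delta M$.
\item Those which meet the ball of some $\omega_i$ with $\varrho_i>a$. They lie in the tripled balls, so they carry mass $o(M)$ by \eqref{eqballs} with $\tau=15\delta$.
\item Those which contain a point $x$ with $\varkappa(B_{s'}(x))>s'\exp(\ell^{1/2})$ for some $s'\ge\rho$. By Vitali's lemma they are covered by finitely many balls whose radii have sum at most $C\kappa^{-2}\ell^3\exp(-\ell^{1/2})=o(1/\Lambda)$. They carry mass $o(M)$, again by \eqref{eqballs}.
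\end{itemize}
The remaining cubes lie in $U_j$. On their union only $\omega_0$ and the $\omega_i$ with $\varrho_i\le a$ contribute to $\|S_1\|$. Therefore
\begin{equation}\label{eqS1}
 \|S_1\|\Big(\bigcup_\Delta\Delta\Big)\le5\delta M(r+a)=o(\rho M).
\end{equation}
For each remaining cube let $\pi_\Delta$ be the orthogonal projection onto $L_\Delta$, and
\[
 \begin{aligned}
 I_\Delta&:=\{x\in L_\Delta:\dist(x,\R^3\setminus\Delta)\ge3\kappa a\},\\
 Y_\Delta&:=\{x:\pi_\Delta(x)\in I_\Delta,\ |x-\pi_\Delta(x)|\le\kappa a\}.
 \end{aligned}
\]
We also discard the cubes with $\calH^1(I_\Delta)<\kappa a$. If $x\in\Delta$ is within $\kappa a$ of $L_\Delta$ and farther than $6\kappa a$ from the faces, then $\calH^1(I_\Delta)\ge\kappa a$ and $x\in Y_\Delta$. By \eqref{eqflat} and the choice of the grid, the cubes which are left satisfy
\begin{equation}\label{eqrest}
 \lambda\Big(U_j\setminus\bigcup_\Delta Y_\Delta\Big)=o(M).
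\end{equation}

\textit{Step 6: Projection onto the segments.}
Define
\[
 f(x):=x+\sum_\Delta\Big(1-\frac{\dist(x,Y_\Delta)}{\kappa a}\Big)_+\big(\pi_\Delta(x)-x\big).
\]
This map is $4$-Lipschitz, maps each cube into itself, is the identity near the faces and outside the cubes, and equals $\pi_\Delta$ on $Y_\Delta$. By \eqref{eqflat}, $\nu:=f_\sharp\nu_1=\nu_1-\curl S_2$ with
\begin{equation}\label{eqS2}
 \|S_2\|(V)\le C\kappa^4aM=C\kappa^2\rho M .
\end{equation}
Let $t_\Delta$ be the direction of $L_\Delta$. Then $f_\sharp(\nu_1\LL Y_\Delta)=\theta_\Delta\otimes t_\Delta\,\calH^1\LL I_\Delta$ for some $\theta_\Delta\in L^1(I_\Delta;\calB)$.

We show that $\theta_\Delta$ is almost constant. Let $\phi$ be smooth with compact support in the interior of $I_\Delta$. Let $\zeta$ be a smooth function of $\dist(\cdot,L_\Delta)$ with values in $[0,1]$, equal to $1$ up to distance $\kappa a/2$ and to $0$ from distance $\kappa a$ on, with $|D\zeta|\le C/(\kappa a)$. Testing $\Div\nu_1=0$ with $\zeta\,\phi\circ\pi_\Delta$, and using $\|\phi\|_\infty\le Ca\|\phi'\|_\infty$, we obtain
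\[
 \begin{aligned}
 \Big|\int_{I_\Delta}\phi'\theta_\Delta\,d\calH^1\Big|&\le\frac C\kappa\|\phi'\|_\infty\,\lambda\big(Y_\Delta\cap\{\dist(\cdot,L_\Delta)\ge\kappa a/2\}\big)\\
 &\le\frac{C\|\phi'\|_\infty}{\kappa^2a}\int_\Delta\dist(x,L_\Delta)\,d\lambda .
 \end{aligned}
\]
By duality, this bounds the $L^1$ distance of $\theta_\Delta$ from the constants. At the cost of a factor $2$, the constant can be taken to be a value $b_\Delta\in\calB$ of $\theta_\Delta$. By \eqref{eqflat}, $\sum_\Delta\int_{I_\Delta}|\theta_\Delta-b_\Delta|\,d\calH^1\le C\kappa^2M$.

Let $\Sigma:=\sum_\Delta b_\Delta\otimes t_\Delta\,\calH^1\LL I_\Delta$, omitting the terms with $b_\Delta=0$, and let $S:=S_1+S_2$. Recalling \eqref{eqrest}, we have
\begin{equation}\label{eqnuSigma}
 \|\nu-\Sigma\|(U_j)=o(M).
\end{equation}
From \eqref{eqAM} with $S'=S_2$, together with \eqref{eqS2} and \eqref{eqnuSigma}, we get $\lambda(U_j)\le\|\Sigma\|(V)+o(M)$. With \eqref{eqAM0} this gives $M\le(1+o(1))m$. Thus (ii) follows from \eqref{eqS1}, \eqref{eqS2} and \eqref{eqnuSigma}. Properties (i) and (iv) hold by construction. Finally, \eqref{eqN}, \eqref{eqAM0} and \eqref{eqS2} give $\|S\|(V)\le C\eps^\sigma\ell^3+C\ell^64^{-n}$, which implies (iii).
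\end{proof}

\section{Compactness and lower bound}\label{seclb}

We treat both kinematics together. Let $\mathcal K$ be $\SO$ under \HFin\ and the space of skew matrices under \HLin. In both cases, since $q\le p$,
\begin{equation}\label{eqdistW}
 \dist^q(A,\mathcal K)\le C\big(W(A)^{q/2}+W(A)\big).
\end{equation}

\subsection{Rigidity}

\begin{proposition}[{\cite{CG}, \cite[Proposition~5.1]{CGMz}}]\label{proprig}
Let $\omega\subset\R^3$ be a bounded Lipschitz domain. If $\beta\in L^q(\omega;\R^{3\times3})$ and $\curl\beta$ is a finite measure, then there is $A\in\mathcal K$ with
\[
 \|\beta-A\|_{L^q(\omega)}\le C\|\dist(\beta,\mathcal K)\|_{L^q(\omega)}+C|\curl\beta|(\omega).
\]
\end{proposition}

By scaling, on a ball of radius $s$ this holds with a constant independent of $s$, if the last term is multiplied by $s^{3/q-2}$.

\subsection{Reduction to dislocations of controlled length}

\begin{definition}\label{defcontr}
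A sequence $\beta_\eps$ is \emph{controlled} in a ball $B$ if there are $T_\eps\in\MB(B)$, fields $P_\eps$ and measures $P'_\eps$ such that $\curl\beta_\eps=\eps T_\eps+\curl P_\eps'$ in $B$ and the measure
\[
 \varkappa_\eps:=\frac{W(\beta_\eps)+|P_\eps|^q}{\eps^2}\calL^3+\frac{|\curl(\beta_\eps-P_\eps)|}\eps+\frac{|P'_\eps|}{\eps^2}+\|T_\eps\|
\]
satisfies $\varkappa_\eps(B)\le\ell^3$ for small $\eps$.
\end{definition}

The next lemma is the projection from a generic point used in \cite{HKL,ABOsing}.

\begin{lemma}\label{lemproj}
Let $p<2$, and let $w$ be a complex-valued function on a bounded open set with $|w|\le1$ and $|Dw|\le A$. Assume $|w|=1$ outside a measurable set $Y$. Then there is a vector field $\gamma$, equal to $\frac1{2\pi}\operatorname{Im}(\bar wDw)$ almost everywhere outside $Y$, such that $\int_Y|\gamma|^p\le CA^p|Y|$ and $\curl\gamma$ is an integer rectifiable current of mass at most $CA^2|Y|$.
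\end{lemma}
\begin{proof}
For complex $y$ with $|y|<\frac12$ let
\[
 \gamma_y:=\frac1{2\pi}\operatorname{Im}\Big(\frac{Dw}{w-y}-\frac{\bar y\,Dw}{1-\bar yw}\Big).
\]
Almost everywhere on $\{|w|=1\}$ this equals $\frac1{2\pi}\operatorname{Im}(\bar wDw)$. The second term is a gradient. For almost every $y$, the curl of the first term is the current of multiplicity one carried by $w^{-1}(y)$, as one checks by integrating against a test function of $y$ and using the coarea formula. The same formula gives $\int\calH^1(w^{-1}(y))\,dy\le A^2|Y|$. Since $p<2$, we also have $\int\!\int_Y|\gamma_y|^p\,dx\,dy\le CA^p|Y|$. It remains to choose $y$ by Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lemcontr}
Let $B\subset\subset\Omega$ be a ball. Assume one of the following:
\begin{enumerate}
\item $F_\eps[\mu_\eps,\beta_\eps]\le C$ and $|\mu_\eps|(B)\le C\eps\ell^2$;
\item $F_\eps^{\rm moll}[\mu_\eps,\beta_\eps]\le C$;
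\item $F_\eps[\mu_\eps,\beta_\eps]\le C$, \HFin\ holds, and $p<2$.
\end{enumerate}
Then $\beta_\eps$ is controlled in $B$, and $\mu_\eps/\eps-T_\eps\to0$ in distributions.
\end{lemma}
\begin{proof}
In case (i) take $T_\eps=\mu_\eps/\eps$ and $P_\eps=P'_\eps=0$. In case (ii) take $T_\eps=\mu_\eps/\eps$ and $P_\eps=0$. Averaging the homotopy formula over translations gives $\varphi_\eps*\mu_\eps-\mu_\eps=\curl P'_\eps$ in $B$, with $|P'_\eps|(B)\le C\eps|\mu_\eps|(\Omega)\le C\eps^2\ell^2$.

In case (iii) we use Lipschitz truncation \cite{AF}. We drop the index $\eps$ and set $E:=\int_\Omega W(\beta)\le C\eps^2\ell^2$. Let $\gamma$ be a row of $\eps^{-1}\mathsf B^{-1}\beta$. Restrict $\curl\gamma$ to a generic ball slightly larger than $B$, close it by arcs on the sphere, and take the cone. This gives an integral $2$-current $S$ with $\curl S=\curl\gamma$ in $B$. Hence $\gamma\calL^3-S=Du$ for some $u\in BV(B)$, which has integer jumps and no Cantor part. By the chain rule, $z:=e^{2\pi iu}$ belongs to $W^{1,1}(B)$ and $Dz=2\pi iz\gamma$.

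Let $Y\subset B$ be the set where the maximal function of $|\beta|\chi_B$ exceeds $8$. Since $W(A)\ge c|A|^p$ for $|A|\ge4$, the weak $L^1$ estimate gives
\[
 |Y|\le C\int_{\{|\beta|>4\}}|\beta|\le CE,\qquad\int_Y|\beta|^p\le CE .
\]
Up to a null set, $z$ is $C/\eps$-Lipschitz on $B\setminus Y$. Extend it from this set to a $C/\eps$-Lipschitz function $w$ with $|w|\le1$, and apply Lemma~\ref{lemproj}. Doing this for each row, and multiplying by $\eps\mathsf B$, we obtain $\tilde\beta$ such that
\[
 \tilde\beta=\beta\ \text{ in }B\setminus Y,\qquad\int_Y|\tilde\beta|^p\le CE,\qquad\curl\tilde\beta=\eps T,\qquad\|T\|(B)\le CE/\eps^2 ,
\]
with $T\in\MB(B)$. We set $P=P':=\beta-\tilde\beta$. Then $\int_B(|P|+|P|^q)\le CE$, and $\mu/\eps-T=\curl P/\eps\to0$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{proplb}
Let $U\subset\subset V\subset\subset B$ be concentric balls and let $\beta_\eps$ be controlled in $B$. Assume that
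\[
 \calE:=\lim_{\eps\to0}\frac1{\eps^2N\ell}\int_VW(\beta_\eps)\,dx<\infty .
\]
Let $Q_\eps\to Q$ and $\xi_\eps$ be as in Definition~\ref{defconv}, where instead of weak convergence we only require $\|\xi_\eps\|_{L^q(B)}\le\eps\ell^4$. Then, along a subsequence, $\sym\xi_\eps/(\eps\sqrt{N\ell})$ converges weakly in $L^1(V)$ to some $e_0\in L^2(V)$. Moreover, for every $\sigma\in(0,\frac12)$ there are $S_\eps\in\calS(V)$ with $\|S_\eps\|(V)\le\exp(-\ell^{1/4})$ such that $\nu_\eps:=T_\eps-\curl S_\eps$ obeys
\begin{equation}\label{eqlb}
 \limsup_{\eps\to0}\frac{\Psi_Q(\nu_\eps,U)}N\le\frac{1+\sigma}{(1-\sigma)(1-2\sigma)}\Big(\calE-\int_V\frac12\C_Qe_0\cdot e_0\,dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
We mostly omit the index $\eps$, and we write $d:=\dist(\beta,\mathcal K)$, so that $d\le|\xi|$.

\textit{Step 1: A symmetric strain.}
On $V\cap\{d\le1/\ell\}$ define
\[
 e:=Q_\eps^T\big(\sqrt{\beta\beta^T}-\Id\big)Q_\eps\quad\text{under \HFin},\qquad e:=\sym\beta\quad\text{under \HLin},
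\]
and set $e:=0$ in the rest of $\R^3$. In the finite case, on this set $W(\beta)=W(\sqrt{\beta\beta^T})$ and $|e|=d$. In both cases, Taylor expansion and the coercivity of $\C$ on symmetric matrices give
\begin{equation}\label{eqeW}
 \int\frac12\C_Qe\cdot e\,dx\le(1+o(1))\int_VW(\beta)\,dx .
\end{equation}
In the finite case we have $2e+e^2=2\sym\xi+\xi\xi^T$ where $d\le1/\ell$, hence $|e-\sym\xi|\le\min\{|\xi|^2,2|\xi|\}$ there. Where $d>1/\ell$ we have $|\xi|>1/\ell$. In both cases it follows that
\begin{equation}\label{eqexi}
 |e-\sym\xi|\le2\ell|\xi|^q\quad\text{in }V .
\end{equation}
In particular $\|e-\sym\xi\|_{L^1(V)}=o(\eps)$. By \eqref{eqeW}, a subsequence of $\tilde e:=e/(\eps\sqrt{N\ell})$ converges weakly in $L^2$ to some $e_0$, and the first assertion follows.

\medskip
\textit{Step 2: Choice of a scale.}
Let $\calE':=\calE-\int\frac12\C_Qe_0\cdot e_0$. By \eqref{eqeW} and weak convergence, $\int\frac12\C_Q(\tilde e-e_0)\cdot(\tilde e-e_0)\le\calE'+o(1)$. Let $H$ and $K$ be given by Proposition~\ref{propsq} for $\C_Q$ and $\sigma$. By assertion (ii) of that proposition, $\int_0^{\eps^\sigma}\|H_\rho*e_0\|^2_{L^2}\frac{d\rho}\rho\to0$, and therefore
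\[
 \int_0^{\eps^\sigma}\|H_\rho*\tilde e\|_{L^2}^2\frac{d\rho}\rho\le(1+\sigma)\calE'+o(1).
\]
Apply Proposition~\ref{propseg} to $T$ and $\varkappa\LL B$. We can choose $\rho\in G$ such that
\begin{equation}\label{eqscale}
 \|\eps^{-1}H_\rho*e\|_{L^2}^2\le N\Big(\frac{1+\sigma}{1-2\sigma}\calE'+o(1)\Big).
\end{equation}
Let $S$, $\nu$, $\Sigma$, $m$ and $O$ be the objects associated to this $\rho$.

\medskip
\textit{Step 3: The linearization error.}
Let $\Lambda_*:=\exp(\ell^{1/2})$, $x\in I_i$ and $\rho\le s\le\dist(V,\partial B)$. We apply Proposition~\ref{proprig} to $\beta-P$ in $B_s(x)$. By \eqref{eqdistW}, $\varkappa(B_s(x))\le\Lambda_*s$ and $\eps\le s$, there is $A_s\in\mathcal K$ with
\[
 \Big(s^{-3}\int_{B_s(x)}|\beta-A_s|^q\Big)^{1/q}\le C\Lambda_*\frac\eps s .
\]
Thus $|A_s-A_{2s}|\le C\Lambda_*\eps/s$. On the largest scale, the bound on $\|\xi\|_{L^q(B)}$ shows that $A_s$ is within $C\Lambda_*\eps$ of $Q_\eps$ (of $A_\eps$ in the linear case). Summing over dyadic scales, $\int_{B_{4\rho}(x)}|\xi|^q\le C\rho^3(\Lambda_*\eps/\rho)^q$. The set $O$ is covered by $Cm/\rho$ such balls. Using \eqref{eqexi} and $\rho\ge\eps^{1-\sigma}$,
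\begin{equation}\label{eqlinerr}
 \frac1{\eps\rho}\Big(\int_O|e-\sym\xi|\,dx+|P'|(O)\Big)\le Cm\ell\Lambda_*^q\Big(\frac\eps\rho\Big)^{q-1}+\ell^3\frac\eps\rho=o(m).
\end{equation}

\textit{Step 4: Comparison with straight dislocations.}
Let $Z_i$ be the cylinder of radius $\rho$ whose axis is $I_i$ shortened by $\rho$ at both ends, and $Z:=\bigcup_iZ_i$. The cylinders are disjoint and $(Z)_\rho\subset O$. We have $\curl\xi=Q_\eps^T(\eps T+\curl P')$ and $T=\nu+\curl S$. By Proposition~\ref{propsq}(i), in $Z$,
\[
 \begin{aligned}
 \eps^{-1}H_\rho*e-K_\rho*(Q_\eps^T\Sigma)={}&K_\rho*\big(Q_\eps^T(\nu-\Sigma)\big)+H_\rho*(Q_\eps^TS)\\
 &+\eps^{-1}H_\rho*(e-\sym\xi+Q_\eps^TP').
 \end{aligned}
\]
Since $\|K_\rho\|_{L^1}\le C\rho$ and $\|H_\rho\|_{L^1}\le C$, Proposition~\ref{propseg}(ii) and \eqref{eqlinerr} yield
\begin{equation}\label{eqL1}
 \rho^{-1}\|\eps^{-1}H_\rho*e-K_\rho*(Q_\eps^T\Sigma)\|_{L^1(Z)}=o(m).
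\end{equation}
To make use of an $L^1$ estimate we truncate the square. For a constant $D>0$ let $h(s):=s^2$ if $s\le D$, and $h(s):=2Ds-D^2$ otherwise. This function is convex, $2D$-Lipschitz and bounded above by $s^2$. By \eqref{eqL1},
\begin{equation}\label{eqhuber}
 \rho^{-2}\int_Zh\big(\rho|K_\rho*(Q_\eps^T\Sigma)|\big)\,dx\le\|\eps^{-1}H_\rho*e\|_{L^2}^2+o(m).
\end{equation}
In $Z_i$, the function $K_\rho*(Q_\eps^T\Sigma)$ is that of an infinite line with Burgers vector $Q_\eps^Tb_i$. After scaling, the left-hand side of \eqref{eqhuber} equals
\[
 \sum_i\big(\calH^1(I_i)-2\rho\big)\int_{t_i^\perp}h\big(|K*\mu_{Q_\eps^Tb_i,t_i}|\big)\,d\calH^2 .
\]
Let $C_K$ be such that $|K*\mu_{b,t}|\le C_K|b|$. If $|b|\le D/C_K$, the truncation is inactive and Proposition~\ref{propsq}(iii) applies. For larger $|b|$ we reduce to $|b|=D/C_K$, using $h(\alpha s)\ge\alpha h(s)$ for $\alpha\ge1$. Hence
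\[
 \int_{t^\perp}h(|K*\mu_{b,t}|)\,d\calH^2\ge(1-\sigma)\min\{\psi_{\C_Q}(b,t),cD|b|\},
\]
with $c$ independent of $D$. By \eqref{eqrot}, $\psi_{\C_Q}(Q_\eps^Tb_i,t_i)=(1+o(1))\psi_\C(b_i,Qt_i)$, uniformly in $i$. We fix $D$ so large that $cD|b|\ge\prel(b,t)$ for all $b\in\calB$ and $t\in S^2$. Then \eqref{eqhuber} and \eqref{eqscale} give
\[
 (1-\sigma-o(1))\Psi_Q(\Sigma,V)\le N\Big(\frac{1+\sigma}{1-2\sigma}\calE'+o(1)\Big)+o(m).
\]
Since $m\le1+C\Psi_Q(\Sigma,V)$, we deduce $m\le CN$. Finally, Theorem~\ref{thmrel} and Proposition~\ref{propseg}(ii) give $\Psi_Q(\nu,U)\le\Psi_Q(\Sigma,V)+o(m)$. This proves \eqref{eqlb}.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{propcpt}
Let $\beta_\eps$ be controlled in $B$, with $\int_BW(\beta_\eps)\le C\eps^2N\ell$, and let $U'\subset\subset B$ be a concentric ball. Along a subsequence, $T_\eps/N$ converges in distributions in $U'$, and there are $A'_\eps\in\mathcal K$ with $\|\beta_\eps-A'_\eps\|_{L^q(U')}\le C\eps\sqrt{N\ell}$.
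\end{proposition}
\begin{proof}
Choose concentric balls $U'\subset\subset U\subset\subset V\subset\subset B$, and omit the index $\eps$. By \eqref{eqdistW},
\begin{equation}\label{eqdq}
 \|\dist(\beta,\mathcal K)\|_{L^q(B)}+\|P\|_{L^q(B)}\le C\eps\sqrt{N\ell}.
\end{equation}
Proposition~\ref{proprig}, applied to $\beta-P$, shows that $\beta$ is within $C\eps\ell^3$ of an element of $\mathcal K$ in $L^q(B)$. Hence Proposition~\ref{proplb} applies to a subsequence, with $\sigma=\frac14$. We obtain $T=\nu+\curl S$ with $|\nu|(U)\le CN$ and $\|S\|(V)\le\exp(-\ell^{1/4})$. This proves the first assertion.

Let $s$ be a fixed negative power of $\ell$ with $s^{3/q-2}\ell^3\le1$, which exists since $q<\frac32$. Let $\beta_s$ be the mollification of $\beta$ on scale $s$. Cover $U'$ by balls of radius $s$ whose doubles have bounded overlap, and apply Proposition~\ref{proprig} to $\beta-P$ on each double. Summing the $q$-th powers and using \eqref{eqdq},
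\[
 \|\beta-\beta_s\|_{L^q(U')}\le C\eps\sqrt{N\ell}+Cs^{3/q-2}\eps\ell^3\le C\eps\sqrt{N\ell}.
\]
From $\curl\beta=\eps\nu+\curl(\eps S+P')$ we get
\[
 |\curl\beta_s|(U')\le C\eps N+Cs^{-1}\big(\eps\exp(-\ell^{1/4})+\eps^2\ell^3\big)\le C\eps N .
\]
Since $N\le\sqrt{N\ell}$, Proposition~\ref{proprig} applied to $\beta_s$ in $U'$ concludes the proof.
\end{proof}

\section{Upper bound}\label{secub}

For $N=1$ the dilute recovery sequences are sufficient.

\begin{theorem}[{\cite[Theorems~3.6, 3.10(iii) and 6.5, Remark~6.6]{CGMz}}]\label{thmub}
Let $\Omega$ be as in Theorem~\ref{thmlt}, $N=1$, $p<2$ and $F^{\rm lt}[\mu,\eta,Q]<\infty$. There are $(\mu_\eps,\beta_\eps)\in\calA_\eps$, converging to $(\mu,\eta,Q)$ in the sense of \cite[Definition~3.5]{CGMz}, with $|\mu_\eps|(\Omega)\le C\eps$ and $\limsup F_\eps[\mu_\eps,\beta_\eps]\le F^{\rm lt}[\mu,\eta,Q]$. The same holds for $F_\eps^{\rm moll}$ and its constraint, for $p\le2$.
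\end{theorem}

The bound on $|\mu_\eps|(\Omega)$ comes from the construction in \cite{CGMz}, in which $\mu_\eps/\eps$ runs through polyhedral measures of bounded line-tension energy. For $N=\ell$ we superimpose random translates of one network.

\begin{proposition}\label{propub}
Let $\Omega$ be a bounded Lipschitz domain, $N=\ell$, $p<2$, $\eta\in L^q_\loc(\Omega;\R^{3\times3})$ and $F^{\rm sg}[\mu,\eta,Q]<\infty$. There are $(\mu_\eps,\beta_\eps)\in\calA_\eps$ converging to $(\mu,\eta,Q)$ with $\limsup F^{\rm c}_\eps[\mu_\eps,\beta_\eps]\le F^{\rm sg}[\mu,\eta,Q]$.
\end{proposition}
\begin{proof}
In the finite case we write $\beta=Q(\Id+\xi)$ and replace $W$, $\C$, $\calB$ by $W(Q(\Id+\cdot))$, $\C_Q$, $Q^T\calB$. By \eqref{eqrot}, $g$ is then replaced by $g(Q\cdot Q^T)$. In both cases we may therefore assume that $Q=\Id$, $\mu=\curl\eta$, and
\begin{equation}\label{eqWub}
 W(\xi)\le C\Phi_p(|\xi|),\qquad W(\xi)=\tfrac12\C\xi\cdot\xi+o(|\xi|^2)\ \text{ as }\xi\to0 .
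\end{equation}
We look for $\xi_\eps$ with $\xi_\eps/(\eps\ell)\to\eta$ strongly in $L^q_\loc$, which implies the convergence of the dislocation densities. This convergence is metrizable, so diagonal arguments are allowed.

\medskip
\textit{Step 1: Reduction to $\eta\in C_c^\infty(\R^3;\R^{3\times3})$.}
Let $f_s$ be the flow of a smooth vector field pointing uniformly into $\Omega$ along $\partial\Omega$. For small $s>0$ we have $f_s(\overline\Omega)\subset\Omega$, and $\eta_s:=Df_s^T(\eta\circ f_s)Df_s$ is defined near $\overline\Omega$. As $s\to0$, $\eta_s\to\eta$ in $L^q_\loc(\Omega)$ and $\sym\eta_s\to\sym\eta$ in $L^2(\Omega)$. The curl commutes with the rowwise pull-back, and $f_s$ is within $Cs$ of the identity in $C^2$. Hence
\[
 \int_{\overline\Omega}g(\curl\eta_s)\le(1+Cs)\int_\Omega g(\curl\eta)+Cs\|\eta_s\|_{L^1(\Omega)} .
\]
The linear case of Proposition~\ref{proprig} and the convergence in $L^q_\loc$ give $\|\eta_s\|_{L^1(\Omega)}\le C+Cs\|\eta_s\|_{L^1(\Omega)}$. So the last term tends to zero. We then mollify $\eta_s$, using the convexity of $g$, and cut it off outside $\overline\Omega$.

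\medskip
\textit{Step 2: Approximation by lines.}
We claim that there are $\alpha_j\to0$ and polyhedral $\nu_j=\theta_j\otimes t_j\,\calH^1\LL\gamma_j\in\MB(\R^3)$, supported in a fixed ball, with
\begin{equation}\label{eqhom}
 \alpha_j\nu_j\overset*\weakto\mu,\qquad\alpha_j\psi_\C(\theta_j,t_j)\,\calH^1\LL\gamma_j\overset*\weakto g(\mu)\calL^3 .
\end{equation}
This is a variant of the construction in \cite{FG}, and we include a proof. Given $\tau>0$, let $\mu'$ be constant on each of finitely many cubes and zero elsewhere, with $\|\mu'-\mu\|_{L^1}\le\tau$. On each cube write $\mu'=\sum_i\lambda_ib_i\otimes t_i$, optimal in \eqref{eqg} up to $\tau$. For each term, intersect the cube with a periodic array of lines with direction $t_i$, Burgers vector $b_i$ and density $\lambda_i/\alpha$. We translate the arrays so that no two segments overlap, and call the sum $\Sigma_\alpha$.

As $\alpha\to0$, $\alpha\Sigma_\alpha\overset*\weakto\mu'$, and the measures $\alpha\Div\Sigma_\alpha$ are bounded. By the Arzel\`a--Ascoli theorem they converge to $\Div\mu'=\Div(\mu'-\mu)$ in the norm dual to the Lipschitz seminorm. This limit has norm at most $C\tau$. By the duality formula for minimal connections \cite{BCL}, applied to the three integer components, $\Sigma_\alpha$ can be closed for small $\alpha$ by segments of total length at most $C\tau/\alpha$, carrying basis vectors of $\calB$. Bending these segments slightly avoids overlaps. Letting first $\alpha$ and then $\tau$ tend to zero gives \eqref{eqhom}.

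\medskip
\textit{Step 3: Random translates.}
Fix an even mollifier $\varphi$ and an index $j$, which we omit. Let $\zeta:=\beta^\nu$ and $n:=\lfloor\alpha\ell\rfloor$, and let $a_1,\dots,a_n$ be independent random points with density $\varphi$. Define
\[
 \xi_\eps:=\eps\sum_{i=1}^n\zeta(\cdot-a_i)+\eps\ell\,(\eta-\beta^\mu)*\varphi .
\]
Then $\curl\xi_\eps\in\mathcal M^1_{\eps\calB}(\R^3)$ has mass at most $C_\nu\eps\ell$, so the core term in $F^{\rm c}_\eps$ tends to zero. By the law of large numbers in $L^q(\Omega)$,
\[
 \frac{\xi_\eps}{\eps\ell}\to\bar\eta:=\eta*\varphi+\mathsf N*\varphi*(\alpha\nu-\mu)\quad\text{in probability}.
\]
For $s\in(0,1)$ let $\zeta''$ be the restriction of $\zeta$ to $(\gamma)_{\eps^s}$, and $\zeta':=\zeta-\zeta''$. Set $\xi'':=\eps\sum_i\zeta''(\cdot-a_i)$ and $\xi':=\xi_\eps-\xi''$. Then $|\xi'|\le C_\nu\ell\eps^{1-s}\to0$ in $\Omega$. For any $\tau>0$ and small $\eps$,
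\[
 W(\xi_\eps)\le\tfrac12\C\xi'\cdot\xi'+\tau|\xi'|^2+C_\tau\Phi_p(|\xi''|).
\]
Indeed, if $|\xi''|\le c\tau|\xi'|$ this follows from the expansion in \eqref{eqWub}, and otherwise from the growth bound.

By independence,
\[
 \E\int_\Omega\frac12\C\xi'\cdot\xi'\le\int_\Omega\frac12\C\,\E\xi'\cdot\E\xi'+n\eps^2\int(\chi_\Omega*\varphi)\,\frac12\C\zeta'\cdot\zeta' .
\]
Here $\E\xi'/(\eps\ell)\to\bar\eta$ uniformly in $\Omega$, and the last integral is controlled by Theorem~\ref{thmfield}. In the same way, $\E\int_\Omega|\xi'|^2\le C_\nu\eps^2\ell^2$. Since $\Phi_p(x)/x$ is $1$-Lipschitz, $\Phi_p(\sum x_i)\le\sum\Phi_p(x_i)+\sum_{i\ne i'}x_ix_{i'}$ for $x_i\ge0$. With $|\zeta|\le C_\nu/\dist(\cdot,\gamma)$ and $p<2$ we obtain
\[
 \E\int_\Omega\Phi_p(|\xi''|)\le n\int\Phi_p(\eps|\zeta''|)+n^2\eps^2\int(|\zeta''|*\varphi)^2\le\big(C_\nu(1-s)+o(1)\big)\eps^2\ell^2 .
\]
Letting $\eps\to0$, then $s\to1$ and then $\tau\to0$, we arrive at
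\[
 \limsup_{\eps\to0}\frac1{\eps^2\ell^2}\,\E\int_\Omega W(\xi_\eps)\le\int_\Omega\frac12\C\bar\eta\cdot\bar\eta\,dx+\alpha\int_\gamma(\chi_\Omega*\varphi)\,\psi_\C(\theta,t)\,d\calH^1 .
\]
Because $W\ge0$, we can select realizations along which this bound and the convergence to $\bar\eta$ hold simultaneously. By \eqref{eqhom}, as $j\to\infty$ we have $\bar\eta\to\eta*\varphi$ uniformly in $\Omega$, and the last term tends to $\int_\Omega g(\mu)*\varphi$. Letting $\varphi$ concentrate and taking a diagonal sequence concludes the proof.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\begin{proof}[Proof of Theorems~\ref{thmlt} and \ref{thmsg}]
The upper bounds are Theorem~\ref{thmub} and Proposition~\ref{propub}. For the remaining assertions consider a sequence of bounded energy. Lemma~\ref{lemcontr} applies in every ball $B\subset\subset\Omega$. In the case of Theorem~\ref{thmlt}(iii), this is because weak-$*$ convergence implies $|\mu_\eps|(B)\le C\eps$.

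\textit{Compactness.} Apply Proposition~\ref{propcpt} on countably many balls $U'$ covering $\Omega$, and pass to a diagonal subsequence. Then $\mu_\eps/(\eps N)$ converges in distributions. The matrices $A'_\eps$ of two overlapping balls differ by at most $C\eps\sqrt{N\ell}$. As $\Omega$ is connected, the matrices of the first ball can be used for all balls. A further subsequence converges in the sense of Definition~\ref{defconv}.

\textit{Lower bound.} Let the sequence converge to $(\mu,\eta,Q)$. Passing to a subsequence, we assume that the lower limit of the energies is a limit and that $(\eps^2N\ell)^{-1}W(\beta_\eps)\calL^3\overset*\weakto\omega$ in $\Omega$. Taking the curl of $\xi_\eps/(\eps\sqrt{N\ell})$ gives $\curl\eta=0$ if $N=1$, and $\curl\eta=Q^T\mu$ if $N=\ell$.

Let $U\subset\subset V\subset\subset B\subset\subset\Omega$ be concentric balls. Proposition~\ref{proplb} applies to a subsequence, with $e_0=\sym\eta$ and $\calE\le\omega(\overline V)$. The measures $\nu_\eps/N$ are bounded in $U$ and converge to $\mu$ in distributions, hence weakly-$*$.

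If $N=1$, the closure theorem \cite[4.2.16]{Fed} gives $\mu\in\MB(U)$, and Theorem~\ref{thmrel} gives $\Psi_Q(\mu,U)\le\liminf\Psi_Q(\nu_\eps,U)$. If $N=\ell$, then \eqref{eqgpsi} and the convexity of $g$ give
\[
 \int_Ug\Big(\frac{d\mu}{d|\mu|}Q^T\Big)d|\mu|\le\liminf_{\eps\to0}\frac1N\Psi_Q(\nu_\eps,U).
\]
Let $\mathfrak f$ be the positive measure on $\Omega$ defined by the two integrands of the limiting functional. Letting $\sigma\to0$ in \eqref{eqlb}, we find $\mathfrak f(U)\le\omega(\overline V)$. As $U$ and $V$ are arbitrary, $\mathfrak f$ is a Radon measure and $\mathfrak f\le\omega$ on all closed balls in $\Omega$. By the Vitali--Besicovitch covering theorem,
\[
 \mathfrak f(\Omega)\le\omega(\Omega)\le\lim_{\eps\to0}\frac1{\eps^2N\ell}\int_\Omega W(\beta_\eps)\,dx .
\]
In particular $|\mu|(\Omega)<\infty$ and $\sym\eta\in L^2(\Omega)$. For $N=1$, Korn's inequality and $\curl\eta=0$ then give $\eta\in L^2(\Omega)$. Thus $\mathfrak f(\Omega)$ is the value of the limiting functional.
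\end{proof}

\begin{proof}[Proof of Proposition~\ref{propex}]
We may assume that $B$ is centered at $0$. Take matrices $A_0,A_1$ and $\vartheta\ge1$ with $|A_0|+|A_1|\le C\vartheta$, and a radius $r\ge\eps/\vartheta$. Let $\chi$ be a $\vartheta/\eps$-Lipschitz cutoff, equal to $1$ in $B_r$ and to $0$ outside $B_{r+\eps/\vartheta}$. Apply Lemma~\ref{lemproj} to
\[
 w_k:=\chi\,e^{2\pi i(\mathsf B^{-1}A_1x)_k/\eps}+(1-\chi)\,e^{2\pi i(\mathsf B^{-1}A_0x)_k/\eps},\qquad k=1,2,3,
\]
with $Y:=B_{r+\eps/\vartheta}\setminus B_r$. This gives $(\mu,\beta)\in\calA_\eps$ with $\beta=A_1$ in $B_r$, $\beta=A_0$ outside $B_r\cup Y$, and $\int_Y|\beta|^p\le C\eps r^2\vartheta^{p-1}$.

(i) Take $A_0=\Id$, a rotation $A_1\ne\Id$, $\vartheta=1$ and $r=\sqrt{\eps\ell}$. The elastic energy is at most $C\eps^2\ell$. For every rotation $Q$ we have $\|\beta-Q\|_{L^{3/2}(B_{2r})}\ge cr^2=c\eps\ell$, and similarly $\|\beta-Q\|_{L^q(B_{2r})}\ge cr^{3/q}$. Since $\|\dist(\beta,\SO)\|_{L^q}\le C(\eps r^2)^{1/q}=o(r^{3/q})$, Proposition~\ref{proprig} on $B_{2r}$ gives $|\mu|(B_{2r})\ge cr^2$.

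(ii) Take $A_0=0$, $\vartheta=r^{-3}$ and $A_1=\vartheta A$, with $A\neq0$ skew. The elastic energy is at most $C\eps r^{5-3p}$, and $\int_Y|\beta|\le C\eps r^2$. Since $p<\frac53$, we can let $r=r_\eps\to0$ so fast that $F_\eps\to0$. Then $\beta_\eps\to\frac{4\pi}3A\delta_0$, so $\mu_\eps$ converges to a nonzero distribution. Hence no subsequence of $\mu_\eps/\eps$ converges.
\end{proof}

\end{document}
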